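\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Herm}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ThetaBody}{\operatorname{TH}}
\newcommand{\abl}{\operatorname{abl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
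\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Lifted entropy splitting in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lifted entropy splitting lemma of Coutinho and Higino produces a positive semidefinite contraction that vanishes on the edges of a graph $G$, fixes one prescribed vector, and has trace at most $\vartheta(\overline G)$. We show that any prescribed subspace of dimension $m$ can be fixed, with trace at most $m\,\vartheta(\overline G)^{(m+1)/2}$ over the reals and $m\,\vartheta(\overline G)^m$ over the complex numbers. The theorem holds, with an antiblocking condition on the diagonal, for all cones invariant under diagonal congruence. In this generality the complex exponent is optimal for every $m$, and the real exponent is within one of optimal. We derive a strong Hoffman bound for the sum of the $m$ largest eigenvalues and a higher-rank comparison of generalized theta numbers. For graphs with bounded $\vartheta(\overline G)$ we reduce the trace to a polynomial in $m$. Finally, we show that no polynomial in $m$ and $\vartheta(\overline G)$ works for all graphs.
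\end{abstract}

\section{Lifted entropy splitting for subspaces}\label{sec:lifting}

Coutinho and Higino~\cite{CH} turned the entropy splitting theorem of Csisz\'ar, K\"orner, Lov\'asz, Marton, and Simonyi~\cite{CKLMS} into a statement about contractions with one prescribed fixed vector. Their applications accordingly concern objectives of rank one and the largest eigenvalue of a graph matrix. We remove the restriction to one vector. The trace of the contraction remains bounded independently of the number of vertices, and the dimension of the fixed space determines the power of theta that appears.

Let $V$ be a set of size $n\geq1$, let $G=(V,E)$ be a simple graph, and let $\F$ be $\R$ or $\C$. The space $\Herm^V$ of self-adjoint matrices over $\F$ carries the inner product $\ip{A}{B}=\tr(AB)$ and the semidefinite order $\preceq$. We write $A=A_+-A_-$ for the decomposition into positive and negative parts, and $n_+(A)$ for the number of positive eigenvalues. Schur products and powers are $A\circ B$ and $A^{\circ j}$. The all-ones vector and matrix are $\one$ and $J$, and $P_U$ is the orthogonal projection onto a subspace $U$.

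\subsection{Invariant cones and the lifting in rank one}

Call a closed convex cone $\cK\subseteq\Herm^V$ of positive semidefinite matrices \emph{invariant} if $I\in\cK$ and $DXD^*\in\cK$ for all $X\in\cK$ and all diagonal matrices $D$ over $\F$. As in~\cite{CT,CH}, it has a theta corner
\[
 \cC_\cK=\{x\in\R_+^V:\exists X\in\cK,\ \diag X=x,\ X\succeq xx^T\}.
\]
Let $\tau(\cK)$ be the least $t>0$ with $\one/t\in\cC_\cK$. Equivalently, it is the least $t$ such that some $K\in\cK$ satisfies $K\succeq J$ and $\diag K=t\one$.

The main example is
\[
 \cK_0(G)=\{X\succeq0:X_{ij}=0\ (ij\in E)\}.
\]
Its corner is the theta body $\ThetaBody(G)$ over either field, since one may take real parts. The classical theory~\cite{Lovasz,GLS} gives $\abl(\ThetaBody(G))=\ThetaBody(\overline G)$, where $\abl$ denotes the antiblocker, and
\begin{equation}\label{eq:theta}
 \tau(\cK_0(G))=\vartheta(\overline G)
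 =\min\{\max_i K_{ii}:K\succeq J,\ K_{ij}=0\ (ij\in E)\}.
\end{equation}

For a probability vector $p$, Coutinho and Higino~\cite[Lemmas~1.2 and~4.1]{CH} find, over $\R$, a matrix $R\in\cK$ with
\begin{equation}\label{eq:rank-one}
 \sqrt p\,\sqrt p^{\,T}\preceq R\preceq I,\qquad
 \sum_iR_{ii}x_i\leq1\quad(x\in\cC_\cK).
\end{equation}
For a subspace $U\subseteq\F^V$, we study the set of \emph{liftings}
\[
 \cR(U)=\{R\in\cK:P_U\preceq R\preceq I\}.
\]
These are the contractions in $\cK$ that fix every vector of $U$.

A proper coloring of $G$ gives a lifting in $\cK_0(G)$ of trace at most $\chi(G)\dim U$: project onto the span of the restrictions of $U$ to the color classes. Here $\chi(G)$ cannot be replaced by $\vartheta(\overline G)$. Let $W$ be minus the adjacency matrix of $C_5$, and let $U$ be the two-dimensional range of $W_+$. Every lifting satisfies $\ip{W}{I-R}=0$, and $W$ is negative definite on $U^\perp$. Thus $R=I$, and its trace exceeds $2\sqrt5$.

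\subsection{The matrix lifting for a subspace}

For an integer $m\geq1$, put
\begin{equation}\label{eq:gamma}
 \gamma=\frac{m+1}2\quad\text{if }\F=\R,\qquad\qquad
 \gamma=m\quad\text{if }\F=\C.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\cK$ be an invariant cone and let $U\subseteq\F^V$ have dimension $m\geq1$. There is $R\in\cK$ such that
\begin{equation}\label{eq:main}
 P_U\preceq R\preceq I,\qquad
 \sum_iR_{ii}\,x_i^\gamma\leq m\quad(x\in\cC_\cK).
\end{equation}
In particular, $\tr R\leq m\,\tau(\cK)^\gamma$. For $\cK=\cK_0(G)$, the matrix $R$ vanishes on the edges of $G$ and $\tr R\leq m\,\vartheta(\overline G)^\gamma$.
\end{theorem}

At $m=1$ we have $\gamma=1$, and~\eqref{eq:main} becomes~\eqref{eq:rank-one}. In that case, invariance under nonnegative diagonal matrices is enough~\cite{CH}. For $m=2$ it is not. The cone of entrywise nonnegative positive semidefinite matrices has $\tau=1$. If a contraction $R$ in this cone fixes $\one$ and a vector $f$ with distinct entries, then $\sum_{i,j}R_{ij}(f_i-f_j)^2=0$, which forces $R=I$.

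The proof works with the dual set
\[
 \cA_m=\{A\in\Herm^V:n_+(A)\leq m,\ \ip{A}{X}\leq\tr X\text{ for all }X\in\cK\}.
\]

\begin{lemma}\label{lem:duality}
Let $U$ have dimension $m\geq1$.
\begin{enumerate}
\item[(a)] For every positive vector $c\in\R^V$,
\[
 \min_{R\in\cR(U)}c^T\diag R\leq\sup_{A\in\cA_m}c^T\diag A.
\]
\item[(b)] If $A\in\cA_m$ and $U$ contains the range of $A_+$, then $\tr R\geq\tr A$ for every $R\in\cR(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimum in (a) is positive. Let $t>0$ be smaller than it. The compact convex sets
\[
 \{X\in\cK:c^T\diag X\leq t\}\qquad\text{and}\qquad
 \{R\in\Herm^V:P_U\preceq R\preceq I\}
\]
are disjoint, and the first contains $0$. Hence some $B\in\Herm^V$ satisfies $\ip{B}{X}<t$ on the first set and $\ip{B}{R}>t$ on the second. By homogeneity, $\ip{B}{X}\leq c^T\diag X$ on all of $\cK$.

Let $N=(P_{U^\perp}BP_{U^\perp})_+$, and let $\Pi$ project onto the range of $N$. The matrix $B-N$ is negative semidefinite on $U^\perp$, so $n_+(B-N)\leq m$. Since $I-\Pi$ belongs to the second set,
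\[
 \tr(B-N)=\ip{B}{I-\Pi}>t.
\]
Put $D=\Diag(c)^{-1/2}$ and $A=D(B-N)D$. For $X\in\cK$ we have $\ip{A}{X}\leq\ip{B}{DXD}\leq\tr X$. Thus $A\in\cA_m$ and $c^T\diag A>t$, which proves (a).

For (b), use $\tr R\geq\ip{A}{R}=\tr A_+-\ip{A_-}{R}\geq\tr A$.
\end{proof}

Diagonal congruence preserves inertia. Kwan and Wigderson~\cite{KW} used this freedom to equalize the row norms of a weighted adjacency matrix. We need instead to prescribe the diagonal of the positive part, and we do so by a minimization of the kind familiar from matrix scaling.

\begin{lemma}\label{lem:scaling}
Let $A\in\Herm^V$ have positive diagonal and let $p\in\R^V$ be positive. There is a positive diagonal matrix $D$ with $\diag\bigl((DAD)_+\bigr)=p$.
\end{lemma}

\begin{proof}
For $t\in\R^V$, let $D_t=\Diag(e^{t_i})$, $M=D_tAD_t$, and $f(t)=\tr M_+-2p^Tt$. Since
\[
 f(t)\geq\tr M-2p^Tt=\sum_i(A_{ii}e^{2t_i}-2p_it_i),
\]
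the continuous function $f$ attains its minimum.

By Sylvester's law, $n_+(M)$ does not depend on $t$. Locally, the positive eigenvalues therefore stay separated from the rest of the spectrum. Their sum is then differentiable, with partial derivatives $\tr(\Pi\,\partial_iM)$, where $\Pi$ projects onto the range of $M_+$. Writing $e_i$ for the $i$th basis vector, we have $\partial_iM=e_ie_i^TM+Me_ie_i^T$. Hence $\partial_if=2(M_+)_{ii}-2p_i$, and a minimizer gives the required scaling.
\end{proof}

The next lemma is the only place where the number of positive eigenvalues of $A$ is used. It tests $A$ against matrices in $\cK$ that are close to having rank one.

\begin{lemma}\label{lem:gap}
Let $A\in\cA_m$, $Z\in\cK$, and $v\in\F^V$. Suppose that
\[
 0\preceq Z-vv^*\preceq\frac{\|v\|^2}{m}\,I,
 \qquad Z_{ii}\leq A_{ii}\quad\text{whenever }v_i\neq0.
\]
Then $\|v\|^2\leq m$.
\end{lemma}

\begin{proof}
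Assume $v\neq0$. By invariance and interlacing, the hypotheses pass to principal submatrices on the support of $v$. We may therefore assume that $v$ has no zero entry. Then $A_{ii}\geq Z_{ii}\geq|v_i|^2>0$, and Lemma~\ref{lem:scaling} gives $M=DAD$ with $(M_+)_{ii}=|v_i|^2$.

Put $\sigma=\|v\|^2/m$. The matrix $M_+$ has trace $m\sigma$ and rank at most $m$, so some unit vector $u$ has $u^*Mu\geq\sigma$. Let $T=\Diag(u_i/v_i)$ and $a=\ip{M}{TT^*}$. Then $a>0$, because $M$ has positive diagonal. Also $\ip{M_+}{TT^*}=\|u\|^2=1$, so $\ip{M_-}{TT^*}=1-a$. Since $Tv=u$,
\[
 \ip{M}{TZT^*}
 =u^*Mu+\ip{M}{T(Z-vv^*)T^*}
 \geq\sigma-\sigma\ip{M_-}{TT^*}=\sigma a.
\]
On the other hand, $DTZT^*D\in\cK$, and therefore
\[
 \ip{M}{TZT^*}=\ip{A}{DTZT^*D}
 \leq\sum_iD_{ii}^2|T_{ii}|^2Z_{ii}
 \leq\sum_i|T_{ii}|^2M_{ii}=a.
\]
It follows that $\sigma\leq1$.
\end{proof}

Any certificate for a point of $\cC_\cK$ can be rescaled to meet the hypotheses of Lemma~\ref{lem:gap}. The exponent $\gamma$ comes from this step.

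\begin{lemma}\label{lem:power}
For all $A\in\cA_m$ and $x\in\cC_\cK$,
\[
 \sum_i\max\{A_{ii},0\}\,x_i^\gamma\leq m.
\]
\end{lemma}

\begin{proof}
Let $S=\{i:A_{ii}>0,\ x_i>0\}$, and take $X\in\cK$ with $\diag X=x$ and $X\succeq xx^T$. The matrix $\left(\begin{smallmatrix}1&x^T\\x&X\end{smallmatrix}\right)$ is the Gram matrix of a unit vector $h_0$ and vectors $b_i$. For $i\in S$, the vector $a_i=b_i/\sqrt{x_i}$ has unit length and $a_i^*h_0=\sqrt{x_i}$. Let $h$ maximize
\[
 \Phi(h)=\sum_{i\in S}A_{ii}\,|a_i^*h|^{2\gamma}
\]
over unit vectors. The sum in the statement equals $\Phi(h_0)$, so it is enough to prove $\Phi(h)\leq m$.

Put $w_i=A_{ii}|a_i^*h|^{2\gamma-2}\leq A_{ii}$, with the convention $0^0=1$. For $s,t\in\F$, the mean of $|t+\zeta s|^{2\gamma}$ over all $\zeta\in\F$ of modulus $\varepsilon$ is
\[
 |t|^{2\gamma}+\gamma m\,|t|^{2\gamma-2}|s|^2\varepsilon^2+o(\varepsilon^2).
\]
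Indeed, Taylor's formula gives the coefficient $\gamma(2\gamma-1)$ over $\R$ and $\gamma^2$ over $\C$, and both equal $\gamma m$ by~\eqref{eq:gamma}. If $g$ is a unit vector orthogonal to $h$, maximality gives $\Phi(h+\zeta g)\leq(1+\varepsilon^2)^\gamma\Phi(h)$. Averaging over $\zeta$ and comparing the terms of order $\varepsilon^2$, we obtain
\begin{equation}\label{eq:second-order}
 \sum_{i\in S}w_i|a_i^*g|^2\leq\frac{\Phi(h)}m.
\end{equation}

Let $F$ have rows $\sqrt{w_i}\,a_i^*$ for $i\in S$ and zero rows for $i\in V\setminus S$. Set $Z=FF^*$ and $v=Fh$. The matrix $Z$ is a diagonal scaling of $X$, so $Z\in\cK$. Moreover, $Z_{ii}=w_i\leq A_{ii}$ on $S$ and $\|v\|^2=\Phi(h)$. By~\eqref{eq:second-order}, the positive semidefinite matrix $Z-vv^*=F(I-hh^*)F^*$ has norm at most $\|v\|^2/m$. Lemma~\ref{lem:gap} now gives $\Phi(h)\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
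Let
\[
 \cD=\Bigl\{y\in\R_+^V:\sum_iy_ix_i^\gamma\leq m\text{ for all }x\in\cC_\cK\Bigr\}.
\]
This convex set is compact, since $\cC_\cK$ contains the basis vectors. Suppose that it misses the compact convex set $\{\diag R:R\in\cR(U)\}\subseteq\R_+^V$. Then so does $\cD-\R_+^V$, and separation gives $c\geq0$ with
\[
 \max_{y\in\cD}c^Ty<\min_{R\in\cR(U)}c^T\diag R.
\]
After a small perturbation, $c$ is positive. By Lemma~\ref{lem:power}, the diagonal of every $A\in\cA_m$ lies below a point of $\cD$. This contradicts Lemma~\ref{lem:duality}(a) and proves~\eqref{eq:main}. For the trace bound, take $x=\one/\tau(\cK)$.
\end{proof}

\subsection{Applications and organization}

Section~\ref{sec:applications} carries two applications from~\cite{CH} to higher rank. Section~\ref{sec:exponent} shows that the exponent in Theorem~\ref{thm:main} is optimal over $\C$, and that the optimal exponent over $\R$ lies between $(m-1)/2$ and $(m+1)/2$. The cones used there do not come from graphs. Section~\ref{sec:graphs} returns to $\cK_0(G)$, with a better upper bound when $m$ is large and a superpolynomial lower bound. We do not determine the exact real exponent or the exact growth for graph cones.

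\section{Generalized theta numbers and graph eigenvalues}\label{sec:applications}

We apply Theorem~\ref{thm:main} first to the range of an objective matrix and then to a space of leading eigenvectors. In this section $\F=\R$, $\cK=\cK_0(G)$, $1\leq m\leq n$, and $\gamma=(m+1)/2$.

\subsection{Objectives of higher rank}

The $k$-fold theta body of Carli Silva, Coutinho, Oliveira, and Tun\c{c}el~\cite{CCOT} is $\ThetaBody_k(G)=k\ThetaBody(G)\cap[0,1]^V$. For $Y\succeq0$ and $t>0$, let
\[
 \vartheta_t(G;Y)=\max\{\ip{Y}{X}:X\in\cK_0(G),\ X\preceq I,\ \tr X\leq t\}.
\]
The choice $Y=J$ gives the generalized theta number of Narasimhan and Manber. For $Y=\sqrt w\sqrt w^{\,T}$ and $m=1$, the following inequality is~\cite[Theorem~2.6]{CH}. Its unweighted case is the main step in the proof in~\cite{CH} of the inequality conjectured by Sinjorgo and Sotirov~\cite{SS}.

\begin{corollary}\label{cor:generalized}
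If $Y\succeq0$ has rank at most $m$, $k>0$, and $z\in\ThetaBody_k(G)$, then
\[
 \sum_iY_{ii}\,z_i^\gamma\leq\vartheta_{mk^\gamma}(G;Y).
\]
\end{corollary}

\begin{proof}
Let $D=\Diag(z_i^{\gamma/2})$. Apply Theorem~\ref{thm:main} to an $m$-dimensional subspace containing the range of $DYD$, and set $X=DRD\in\cK_0(G)$. Then $X\preceq D^2\preceq I$, and $\tr X=\sum_iR_{ii}z_i^\gamma\leq mk^\gamma$ because $z/k\in\ThetaBody(G)$. The objective value is $\ip{DYD}{R}=\tr(DYD)=\sum_iY_{ii}z_i^\gamma$.
\end{proof}

\subsection{A strong Hoffman bound for several eigenvalues}

Let $W$ be a real symmetric matrix supported on the edges of $G$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$. Hoffman~\cite{Hoffman} showed that at most $\chi(G)-1$ of the smallest eigenvalues are needed to cancel $\lambda_1$. The chromatic number was lowered to the ceiling of the fractional chromatic number in~\cite{CCG}, and to $\lceil\vartheta(\overline G)\rceil$ in~\cite[Theorem~3.4]{CH}. Wocjan and Elphick~\cite{WE} compared the sum of the $m$ largest eigenvalues with the sum of the $m$ smallest, in terms of the chromatic number. The lifting gives a bound in terms of theta for every $m$.

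\begin{corollary}\label{cor:hoffman}
There is an integer $0\leq r\leq n$ such that
\[
 \sum_{i=1}^m\lambda_i+\sum_{i=1}^r\lambda_{n+1-i}\leq0
 \qquad\text{and}\qquad
 m+r\leq\bigl\lceil m\,\vartheta(\overline G)^{(m+1)/2}\bigr\rceil.
\]
\end{corollary}

\begin{proof}
Let $U$ be spanned by orthonormal eigenvectors for $\lambda_1,\dots,\lambda_m$, and take $R$ from Theorem~\ref{thm:main}. Put $Q=R-P_U$ and $N=\lceil m\,\vartheta(\overline G)^\gamma\rceil-m$. Since $\ip{W}{R}=0$,
\[
 0\preceq Q\preceq I,\qquad\tr Q\leq N,\qquad
 \ip{W}{Q}=-\sum_{i=1}^m\lambda_i.
\]
Let $r=\min\{N,n_+(-W)\}$. In an eigenbasis of $W$, the diagonal entries of $Q$ lie in $[0,1]$ and have sum at most $N$. Hence $\ip{W}{Q}\geq\sum_{i=1}^r\lambda_{n+1-i}$.
\end{proof}

The exponent has a precedent in one special case. If $W$ is nonsingular and $m=n_+(W)$, the corollary says that $n\leq\lceil m\,\vartheta(\overline G)^{(m+1)/2}\rceil$. Here $\alpha(G)\leq m$ by interlacing, so a theorem of Alon and Kahale~\cite{AK} gives $\vartheta(G)=O(n^{1-2/(m+1)})$. Together with $\vartheta(G)\vartheta(\overline G)\geq n$, this yields the same estimate on $n$ up to a factor depending on $m$.

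\section{The optimal exponent}\label{sec:exponent}

We now construct invariant cones in which all liftings of one subspace have large trace. They are modeled on the kernel $1/(1-z^*z')$ of the unit ball, truncated at degree $L$.

\begin{theorem}\label{thm:sharp}
Let $m$ and $L$ be positive integers.
\begin{enumerate}
\item[(a)] Over $\C$, there are an invariant cone $\cK$ with $\tau(\cK)\leq2L$ and a subspace $U$ of dimension $m$ such that every $R\in\cR(U)$ satisfies
\[
 \tr R\geq\frac14\binom{m+L}{m}\geq\frac{L^m}{4\,m!}.
\]
\item[(b)] Over $\R$, for $m\geq2$ and even $L$, the same holds with $\tr R\geq c_mL^{(m-1)/2}$, where $c_m>0$ depends only on $m$.
\end{enumerate}
\end{theorem}

Thus the exponent in Theorem~\ref{thm:main} cannot be lowered over $\C$, and cannot be lowered by more than one over $\R$, even if the factor $m$ is replaced by an arbitrary function of $m$.

\subsection{Cones from Schur products}

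\begin{lemma}\label{lem:cone}
Let $1\leq m\leq n$ and $\beta>0$. Suppose that $K\succeq\beta J$ has constant diagonal $\kappa$, and that $B\in\Herm^V$ satisfies $n_+(B)\leq m$ and $K\circ B\preceq I$. Then there are an invariant cone $\cK$ with $\tau(\cK)\leq\kappa/\beta$ and a subspace $U$ of dimension $m$ such that $\tr R\geq\tr(K\circ B)$ for all $R\in\cR(U)$.
\end{lemma}

\begin{proof}
The closed convex cone
\[
 \cK=\{X\succeq0:\kappa\,X\circ B\preceq X\circ I\}
\]
is preserved by diagonal congruence and contains $K$. It also contains $I$, since $\kappa B_{ii}\leq1$. Hence it is invariant and $\tau(\cK)\leq\kappa/\beta$. For $A=\kappa B^T$ and $X\in\cK$,
\[
 \ip{A}{X}=\kappa\,\one^T(X\circ B)\one\leq\tr X.
\]
Thus $A\in\cA_m$ and $\tr A=\tr(K\circ B)$. Apply Lemma~\ref{lem:duality}(b).
\end{proof}

\subsection{Kernels on the sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\nu$ be the uniform probability measure on the unit sphere of $\F^m$. By Carath\'eodory's theorem, there are finitely many points $z_i$ of the sphere and weights $\pi_i>0$ that integrate exactly all polynomials of degree at most $2L$ in the real coordinates. Let $V$ index these points. They span $\F^m$, so $n\geq m$. Put
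\[
 S_{ij}=z_i^*z_j,\qquad\Delta=\Diag(\sqrt\pi),\qquad
 c=1+\frac1L,\qquad B=\Delta(cS-J)\Delta.
\]
Since $S$ has rank $m$ and $J\succeq0$, we have $n_+(B)\leq m$. Also $\sum_{\ell=0}^{L-1}c^\ell=L(c^L-1)\leq2L$. We use the convention $S^{\circ0}=J$.

(a) Let $d_\ell=\binom{m+\ell-1}{\ell}$. The orthogonality relations for monomials on the complex sphere~\cite[Propositions~1.4.8 and~1.4.9]{Rudin} give
\[
 \int(x^*z)^\ell(z^*y)^{\ell'}\,d\nu(z)
 =\begin{cases}(x^*y)^\ell/d_\ell&\text{if }\ell=\ell',\\0&\text{otherwise.}\end{cases}
\]
Consequently, the matrices $\Pi_\ell=d_\ell\,\Delta S^{\circ\ell}\Delta$, for $0\leq\ell\leq L$, are mutually orthogonal projections with $\tr\Pi_\ell=d_\ell$. Set
\[
 \beta_\ell=\sum_{j=\ell+1}^Lc^{\ell-j}d_j,\qquad
 K=\sum_{\ell=0}^{L-1}\beta_\ell S^{\circ\ell}.
\]
Then $K\succeq\beta_0J$. Its constant diagonal is at most $2L\beta_0$, because $\beta_\ell\leq c^\ell\beta_0$. From $c\beta_{\ell-1}-\beta_\ell=d_\ell$ and $\beta_L=0$ we get
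\[
 K\circ B=\Pi_1+\dots+\Pi_L-\beta_0\Pi_0\preceq I.
\]
For $\ell\leq L$, Bernoulli's inequality gives $1-c^{-\ell}\geq\ell/(L+\ell)\geq\ell/(2L)$. Therefore
\[
 \tr(K\circ B)=\sum_{\ell=1}^Ld_\ell(1-c^{-\ell})
 \geq\frac1{2L}\sum_{\ell=1}^L\ell\,d_\ell
 =\frac{m}{2(m+1)}\binom{m+L}{m}.
\]
Lemma~\ref{lem:cone} completes the proof of (a).

(b) For every real unit vector $x$,
\[
 \eta:=\int(x^Tz)^L\,d\nu(z)=\prod_{j=0}^{L/2-1}\frac{2j+1}{2j+m}
 =O_m\bigl(L^{-(m-1)/2}\bigr).
\]
The entrywise nonnegative matrix $\Delta S^{\circ L}\Delta$ has the positive eigenvector $\sqrt\pi$ with eigenvalue $\eta$, so its norm is $\eta$. Take $K=\sum_{\ell=0}^{L-1}c^\ell S^{\circ\ell}\succeq J$ and $B'=B/(c^L\eta)$. Then
\[
 K\circ B'=\eta^{-1}\Delta(S^{\circ L}-c^{-L}J)\Delta\preceq I,
 \qquad
 \tr(K\circ B')=\frac{1-c^{-L}}\eta\geq\frac1{2\eta}.
\]
Apply Lemma~\ref{lem:cone} to $K$ and $B'$.
\end{proof}

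\section{The lifting for graph cones}\label{sec:graphs}

From now on, $\F=\R$ and $\cK=\cK_0(G)$. We first improve the dependence on $m$ when $\vartheta(\overline G)$ is bounded. We then show that the trace cannot be polynomial in both parameters at once.

\subsection{A stronger bound for large subspaces}

Graph cones have an additional symmetry: if $J+C$ vanishes on the edges, then so does $J+C^{\circ j}$ for odd $j$. We combine this with a passage to spherical caps, which adapts the observation of Karger, Motwani, and Sudan~\cite{KMS} that the vector chromatic number drops in a neighborhood.

\begin{theorem}\label{thm:bounded}
Every subspace $U\subseteq\R^V$ of dimension $m\geq1$ has a lifting $R\in\cK_0(G)$ with
\[
 \tr R\leq m\,(8m)^{12(\vartheta(\overline G)-1)}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:duality}(a), it suffices to bound $\tr A$ for $A\in\cA_m$. Put $y_i=\max\{A_{ii},0\}$, and assume $y\neq0$. For nonempty $S\subseteq V$, write $y(S)=\sum_{i\in S}y_i$ and $k(S)=\vartheta(\overline{G[S]})$. Let $j$ be the least odd integer with $2^j\geq2m$, so that $2^j\leq8m$.

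Choose $S$ maximizing $y(S)e^{-8jk(S)}$, and put $k=k(S)$, $t=k-1$, and $p_i=y_i/y(S)$ for $i\in S$. By~\eqref{eq:theta}, there are vectors $g_i$, $i\in S$, whose Gram matrix $C$ equals $t$ on the diagonal and $-1$ on the edges.

Fix $a\in S$, a sign, and a real number $s$ with $1/2\leq s\leq t$. Suppose that $S'=\{i\in S:\pm C_{ai}\geq s\}$ is nonempty. Let $b_i=(1,g_i)$ and $h=(1,\pm sg_a/t)$. For $i\in S'$ we have $b_i^Th\geq1+s^2/t=\|h\|^2$. The Gram matrix of the vectors $\|h\|\,b_i/(b_i^Th)$ is feasible in~\eqref{eq:theta} for $G[S']$, and so
\[
 k(S')\leq\frac{k}{1+s^2/t}=k-\frac{ks^2}{t+s^2}\leq k-\frac s2.
\]
The last step is the inequality $t+s^2\leq2ks$, which holds at $s=1/2$ and at $s=t$, and hence in between. The choice of $S$ now gives $y(S')\leq e^{-4js}y(S)$. As $|C_{ai}|\leq t$, this tail bound holds for all $s\geq1/2$. Therefore
\[
 \sum_{i\in S}p_iC_{ai}^{2j}
 \leq4^{-j}+2\int_0^\infty2j\,s^{2j-1}e^{-4js}\,ds
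 =4^{-j}+\frac{2\,(2j)!}{(4j)^{2j}}
 \leq3\cdot4^{-j}\leq\frac1{m^2}.
\]
Averaging over $a$ with weights $p_a$ shows that $\Diag(\sqrt p)\,C^{\circ j}\Diag(\sqrt p)$ has Frobenius norm at most $1/m$.

On $S$, define $v=k^{-j/2}\sqrt y$ and $Z=\Diag(v)(J+C^{\circ j})\Diag(v)$, and extend both by zeros. Then $Z\in\cK_0(G)$ and $0\preceq Z-vv^T\preceq(\|v\|^2/m)I$. Also $Z_{ii}=y_i(1+t^j)/k^j\leq y_i$ on $S$. Lemma~\ref{lem:gap} gives $y(S)\leq mk^j\leq me^{8j(k-1)}$. Using the choice of $S$ once more,
\[
 \tr A\leq y(V)\leq y(S)\,e^{8j(\vartheta(\overline G)-k)}
 \leq m\,e^{8j(\vartheta(\overline G)-1)}.
\]
Finally, $e^{8j}\leq2^{12j}\leq(8m)^{12}$.
\end{proof}

This bound may replace $m\,\vartheta(\overline G)^{(m+1)/2}$ in Corollary~\ref{cor:hoffman}, with the same proof.

\subsection{A superpolynomial lower bound}

Suppose that a real symmetric matrix $M$ agrees with $I$ outside the edges of $G$, and let $U$ be its range. Every $R\in\cR(U)$ then satisfies
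\begin{equation}\label{eq:fitting}
 \tr R=\ip{M}{R}=\tr M=n,
\end{equation}
so $R=I$. We therefore look for graphs in which both $\vartheta(\overline G)$ and the real minrank are small. Over finite fields, Haviv~\cite{Haviv} and Linz~\cite{Linz} separated minrank from theta using intersection sizes modulo a prime power, and Linz reached a gap of $n^{1-\varepsilon}$. Over $\R$, Tang, Zhang, and Elphick~\cite{TZE} used a matrix of low rank to make theta exponentially larger than the inertia bound. We replace modular arithmetic by repeated use of the following identity.

\begin{lemma}\label{lem:antichain}
For every integer $d\geq1$, there are an integer $b>d$, an antichain $\cS$ of subsets of $[b]$ with sizes in $[b/2,3b/4]$, and reals $c_T$ indexed by the sets $T\subseteq[b]$ with $|T|>d$, such that
\[
 g(S)=\sum_{T\supseteq S}c_T
\]
equals $1$ at $S=\emptyset$ and vanishes outside $\cS\cup\{\emptyset\}$.
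\end{lemma}

\begin{proof}
Choose $d(d+1)+1$ distinct points $(1/2+s,\,1/2-s^{d+1})$ with rational $s\in[0,1/4]$. They are pairwise incomparable in the coordinatewise order. A nonzero bivariate polynomial of degree at most $d$ becomes, on this curve, a nonzero polynomial in $s$ of degree at most $d(d+1)$. It therefore cannot vanish at all the chosen points.

Let $N>d$ be a common denominator of their coordinates, put $b=2N$, and split $[b]$ into halves $H_1,H_2$. Let $\cS$ consist of the sets $S$ whose profile $(|S\cap H_1|,|S\cap H_2|)/N$ is a chosen point. This is an antichain with the stated sizes.

Suppose that a multilinear polynomial $P$ of degree at most $d$ vanishes at the incidence vector $\one_S$ of every $S\in\cS$. Average $P$ over the permutations preserving each half, as in the symmetrization of Minsky and Papert~\cite{MP}. On incidence vectors, the result is a polynomial of degree at most $d$ in the profile. It vanishes at the chosen points, so it is zero, and $P(0)=0$.

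By linear duality, there is a function $g$ supported on $\cS\cup\{\emptyset\}$ with $g(\emptyset)=1$ and $\sum_S(-1)^{|S|}g(S)P(\one_S)=0$ for all multilinear $P$ of degree at most $d$. Taking monomials for $P$ shows that $c_T=\sum_{S\supseteq T}(-1)^{|S\setminus T|}g(S)$ vanishes when $|T|\leq d$. M\"obius inversion gives the formula for $g$.
\end{proof}

\begin{theorem}\label{thm:superpoly}
For every $\varepsilon>0$ and infinitely many $n$, there are a graph $G$ on $n$ vertices and a subspace $U\subseteq\R^V$ such that
\[
 \vartheta(\overline G)\leq n^\varepsilon,\qquad
 \dim U\leq n^\varepsilon,\qquad\cR(U)=\{I\}.
\]
In particular, the least trace of a lifting is not bounded by any polynomial in $\dim U$ and $\vartheta(\overline G)$.
\end{theorem}

\begin{proof}
Fix $d\geq2$ with $8(1+\ln d)/d<\varepsilon$. Take $b$, $\cS$, $c_T$, and $g$ from Lemma~\ref{lem:antichain}, and let $r=\lceil(b/d)\ln d\rceil$.

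\emph{The graph.} A \emph{word} is a sequence of at most $r$ subsets of $[b]$, each of size greater than $d$. Let $\Omega$ be the set of all tuples $\omega=(\omega_\sigma)$ with entries in $[b]$, indexed by the words $\sigma$ of length less than $r$. Put $B_\sigma=\emptyset$ for the empty word. For a word $\sigma$ of length less than $r$, and for any $T\subseteq[b]$ and $A\subseteq\Omega$, define
\[
 B_{\sigma T}=B_\sigma\cup\{\omega\in\Omega:\omega_\sigma\in T\},\qquad
 S_\sigma(A)=\{\omega_\sigma:\omega\in A\setminus B_\sigma\}.
\]
Thus $A\subseteq B_{\sigma T}$ exactly when $S_\sigma(A)\subseteq T$. Each word $\sigma$ of length $r$ satisfies
\begin{equation}\label{eq:codim}
 |\Omega\setminus B_\sigma|\leq(1-d/b)^r|\Omega|\leq|\Omega|/d.
\end{equation}
For $0\leq j<r$, let $\cF_j$ be the family of sets $A\subseteq\Omega$ such that $S_\sigma(A)\in\cS$ for some word $\sigma$ of length $j$. Note that $\emptyset\notin\cF_j$.

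Let $V=[q]^\Omega$, so that $n=q^{|\Omega|}$. All implied constants below are independent of $q$. The \emph{pattern} of a pair $x,y\in V$ is the set $\{\omega:x_\omega\neq y_\omega\}$. Two vertices are adjacent in $G$ when their pattern lies in some $\cF_j$. For $B\subseteq\Omega$, let $E_B$ be the zero-one matrix of pairs whose pattern is contained in $B$. It is a tensor product of factors $J_q$ on $B$ and $I_q$ elsewhere. Hence
\begin{equation}\label{eq:tensor}
 \rank E_B=q^{|\Omega\setminus B|},\qquad
 0\preceq E_A\preceq q^{|A\setminus B|}E_B\quad(B\subseteq A).
\end{equation}

\emph{The subspace.} At a pair with pattern $A$, the matrix $\sum_Tc_TE_{B_{\sigma T}}$ has entry $g(S_\sigma(A))$. It therefore agrees with $E_{B_\sigma}$ outside the edges of $G$. Start from $E_\emptyset=I$ and make this substitution in $r$ rounds. The result is a linear combination $M$ of the matrices $E_{B_\sigma}$, with $\sigma$ of length $r$, that agrees with $I$ outside the edges. Its range $U$ has dimension $O(n^{1/d})$ by~\eqref{eq:codim} and~\eqref{eq:tensor}, and $\cR(U)=\{I\}$ by~\eqref{eq:fitting}.

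\emph{Descents.} Fix $j$. For each $A\in\cF_j$, choose a word $\sigma=\sigma(A)$ of length $j$ with $S_\sigma(A)\in\cS$. The value of $\omega_\sigma$ divides $A\setminus B_\sigma$ into at least $b/2$ nonempty classes. Obtain $A'$ from $A$ by deleting a smallest class, so that $|A\setminus A'|\leq(2/b)|A\setminus B_\sigma|$. A \emph{descent} is a sequence $A_1,\dots,A_s\in\cF_j$ with $A_{i+1}\subseteq A_i'$, and its \emph{cost} is $\sum_i|A_i\setminus A_i'|$.

We claim that every descent costs at most $8|\Omega|/b$. Write $\sigma_i=\sigma(A_i)$ and $S_i=S_{\sigma_i}(A_i)$. For $l>i$, the set $S_{\sigma_i}(A_l)$ is a proper subset of $S_i$, so it is not in the antichain $\cS$. The words $\sigma_i$ are therefore distinct. Let $Z_0=\Omega$ and $Z_i=Z_{i-1}\cap B_{\sigma_iS_i}$, so that $A_i\subseteq Z_i\subseteq Z_{i-1}$. Membership in $Z_{i-1}\setminus B_{\sigma_i}$ depends only on the coordinates indexed by $\sigma_1,\dots,\sigma_{i-1}$ and by words shorter than $j$. In particular, it does not depend on $\omega_{\sigma_i}$. Hence
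\[
 |Z_{i-1}|-|Z_i|
 =\Bigl(1-\frac{|S_i|}b\Bigr)|Z_{i-1}\setminus B_{\sigma_i}|
 \geq\frac14|A_i\setminus B_{\sigma_i}|
 \geq\frac b8|A_i\setminus A_i'|.
\]
Summing over $i$ proves the claim.

\emph{The theta bound.} For $B\subseteq\Omega$, let $w(B)$ be the greatest cost of a descent with $B\subseteq A_s'$, or zero if there is none. Then $w(B)\geq w(A)$ whenever $B\subseteq A$. Appending $A$ to a descent shows that
\begin{equation}\label{eq:weight}
 w(B)\geq w(A)+|A\setminus A'|\qquad(A\in\cF_j,\ B\subseteq A').
\end{equation}
We build a matrix $K_j\succeq J$ whose entries depend only on the pattern, keeping the entry at each pattern $B$ of order $O(q^{w(B)})$. Start with $K_j=J$, and treat the sets $A\in\cF_j$ in order of nonincreasing size. If $t$ is the current entry at $A$, add
\[
 -tE_A\quad\text{if }t\leq0,\qquad\qquad
 t\bigl(q^{|A\setminus A'|}E_{A'}-E_A\bigr)\quad\text{if }t>0.
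\]
The added matrix is positive semidefinite by~\eqref{eq:tensor}. It makes the entry at $A$ zero and changes only patterns contained in $A$, so earlier zeros survive. Since $t=O(q^{w(A)})$, the monotonicity of $w$ and~\eqref{eq:weight} preserve the bounds on the entries. The number of steps is independent of $q$.

At the end, $K_j$ vanishes on all patterns in $\cF_j$, and its diagonal is $O(q^{w(\emptyset)})=O(n^{8/b})$. The Schur product $K_0\circ\dots\circ K_{r-1}$ is feasible in~\eqref{eq:theta}, so $\vartheta(\overline G)=O(n^{8r/b})$. Both $8r/b$ and $1/d$ are at most $8(1+\ln d)/d<\varepsilon$. The theorem follows for all sufficiently large $q$.
\end{proof}

Since $\vartheta(G)\vartheta(\overline G)\geq n$, these graphs have $\vartheta(G)\geq n^{1-\varepsilon}$, while their minrank over $\R$ is at most $n^\varepsilon$. Thus the gap found by Linz~\cite{Linz} also occurs in characteristic zero.

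\end{document}
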